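\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\title{Fixed Point Sets and the Fundamental Group:\\ Actions with Arbitrary Isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Cappell, Weinberger and Yan showed that the converse of Smith theory, for semi-free actions on finite complexes of a given homotopy type, is governed by one $K$-theoretic obstruction. We remove the semi-free hypothesis. For every finite group, every action on the target and every family of permitted isotropy groups, the Smith condition and one class in $\tilde K_0$ of a category of permutation modules give a complete answer. For a $p$-group acting trivially on the target, we compute the obstruction to realizing a fixed set. It is a mod $p$ torsion, and it depends on the $p$-group only through whether the group is cyclic.
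\end{abstract}

\section{Introduction}

By the theorems of Smith and Jones \cite{jones}, the fixed sets of a nontrivial $p$-group acting on finite contractible complexes are exactly the finite $\F_p$-acyclic complexes. For all other nontrivial finite groups, Oliver \cite{oliver} found that the only restriction is a congruence on the Euler characteristic.

Cappell, Weinberger and Yan \cite{cwy1,cwy2} asked what happens when the contractible space is replaced by one with a fundamental group. Let $G$ be a nontrivial finite group, and let $Y$ be a finite connected $G$-CW-complex with $\pi=\pi_1Y$. A $G$-map is called a {\em pseudo-equivalence} when the underlying map is a homotopy equivalence. We call a map $f\colon F\to Y^G$ from a finite complex {\em $G$-realizable} if it extends to a pseudo-equivalence $X\to Y$, where $X$ is a finite $G$-complex and $X^G=F$.

The main theorems of \cite{cwy1} assume that both $X$ and $Y$ are semi-free. The extension then exists precisely when a Smith condition holds and a class in $\tilde K_0(\Z\Gamma)$ is zero, where
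\[
1\to\pi\to\Gamma\to G\to 1
\]
is the group of lifts of the action to the universal cover $\tilde Y$. For groups not of prime power order, \cite{cwy2} shows that realizability means that a vector of Euler characteristics belongs to a certain subgroup $N_Y\subset\Z^{\pi_0Y^G}$, and gives upper and lower bounds for $N_Y$. This leaves open the general actions of $p$-groups, and the determination of $N_Y$. We treat both by means of one theorem that makes no assumption on the group or the action. Two examples indicate what changes when intermediate isotropy is allowed.

\begin{example}
Let $p\ne q$ be primes, and let $Y$ be the product of a circle and a lens space with fundamental group $\Z_q$, with trivial action. There are maps $f_k\colon F_k\to Y$, $k\in\Z$, all satisfying the Smith condition at $p$, with the following behavior. For a cyclic $p$-group, $f_k$ is realizable only for $k=0$. For a non-cyclic $p$-group, $f_k$ is realizable exactly when $p$ divides $k$. So the additional orbit types remove some obstructions, but no $p$-group removes them all. See Proposition \ref{circle}.
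\end{example}

\begin{example}
The mapping torus of a degree $p$ self-map of a sphere satisfies the Smith condition over $S^1$, and yet is not realized by a semi-free $\Z_{p^2}$-action \cite{cwy1}. For unrestricted actions this cannot happen. If $\pi$ is any torsion free hyperbolic group, then the Smith condition is sufficient for every $p$-group and every action on $Y$. See Proposition \ref{vanish}.
\end{example}

We begin with trivial actions on $Y$, where the answer is most explicit. Let $\zeta$ be a primitive $p$-th root of unity. For a group $\rho$ and a nontrivial $p$-group $G$, use $\zeta\mapsto1$ to define
\begin{gather*}
J_p(\rho)=\coker\big(K_1(\Z[\zeta][\rho])\to K_1(\F_p\rho)\big),\\
J_G(\rho)=\begin{cases}J_p(\rho),& G\text{ cyclic},\\ J_p(\rho)/pJ_p(\rho),& G\text{ non-cyclic}.\end{cases}
\end{gather*}
An $\F_p\pi$-homology equivalence $f\colon F\to Y$ has a torsion in $K_1(\F_p\pi)/\pm\pi$. We write $\tau(f)$ for it and for its images in $J_p(\pi)$ and $J_G(\pi)$.

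\begin{theorem}\label{trivial}
Let a nontrivial $p$-group $G$ act trivially on $Y$. A map $f\colon F\to Y$ from a finite complex is $G$-realizable exactly when both conditions below hold.
\begin{enumerate}
\item $f$ is an $\F_p\pi$-homology equivalence.
\item $\tau(f)=0$ in $J_G(\pi)$.
\end{enumerate}
Every element of $J_G(\pi)$ is the torsion of a map satisfying the first condition.
\end{theorem}

For the general theorem, let $\mc F$ be a {\em family} of subgroups of $G$, that is, a nonempty collection closed under conjugation and passage to subgroups. In Section \ref{smith} we define an additive category $\mc H$, the {\em Hecke category} of $Y$. Its objects are the permutation modules $\Z S$ of $\Gamma$-sets $S$ with finitely many orbits and with a $\Gamma$-map $S\to\tilde Y$. If all nonempty fixed sets in $\tilde Y$ are connected, its morphisms are all the $\Z\Gamma$-homomorphisms. In general they are generated by the projections and transfers that respect components of fixed sets. Let $\mc H_{\mc F}$ be the full subcategory of those $\Z S$ whose isotropy groups project into $\mc F$. Let $\tilde K_0(\mc H_{\mc F})$ be $K_0$ of its idempotent completion, modulo the classes of the objects of $\mc H_{\mc F}$.

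\begin{theorem}\label{main}
Let $G$ be any finite group, $\mc F$ any family, and $f\colon A\to Y$ any $G$-map of finite $G$-complexes with $Y$ connected. One can extend $f$ to a pseudo-equivalence by attaching finitely many $G$-cells with isotropy in $\mc F$ exactly when both conditions below hold.
\begin{enumerate}
\item For each prime $p$ and each $p$-subgroup $P\notin\mc F$, the map $H_*(A^P;\F_p\pi)\to H_*(Y^P;\F_p\pi)$ is an isomorphism.
\item The class $[C_*(\tilde f)]\in\tilde K_0(\mc H_{\mc F})$, which is then defined, is zero.
\end{enumerate}
The classes of the maps satisfying the first condition form exactly the kernel of $\tilde K_0(\mc H_{\mc F})\to\tilde K_0(\mc H)$.
\end{theorem}

We refer to the first condition as the {\em Smith condition}. For $\mc F=\{1\}$ the obstruction group is $\tilde K_0(\Z\Gamma)$. If in addition $Y$ is semi-free and $A$ has trivial action, we recover Theorems 1 and 2 of \cite{cwy1}.

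Realizability corresponds to the family of all proper subgroups. For a component $C$ of $Y^G$, put $F_C=f^{-1}(C)$, let $\pi_C$ be the image of $\pi_1C$ in $\pi$, and let $Z_C\in\mc H$ be the permutation module of the $\Gamma$-orbit of a point above $C$.

\begin{theorem}\label{fixed}
Let $\mc F$ be the family of proper subgroups of $G$, and let $f\colon F\to Y^G$ be a map from a finite complex. The action on $Y$ is arbitrary.
\begin{enumerate}
\item If $G$ is a $p$-group, there are homomorphisms $\partial_C\colon J_G(\pi_C)\to\tilde K_0(\mc H_{\mc F})$, independent of $f$, with the following property. The map $f$ is $G$-realizable exactly when every $F_C\to C$ is an $\F_p\pi_C$-homology equivalence and
$\sum_C\partial_C\,\tau(F_C\to C)=0$.
\item If $|G|$ is not a prime power, then $f$ is $G$-realizable exactly when
$\sum_C(\chi(C)-\chi(F_C))[Z_C]=0$ in $\tilde K_0(\mc H_{\mc F})$.
Thus $(a_C)\in N_Y$ if and only if, for some $M,M'\in\mc H_{\mc F}$, there is an isomorphism in $\mc H$
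\[
M\oplus\bigoplus_{a_C>0}Z_C^{\,a_C}\;\cong\;M'\oplus\bigoplus_{a_C<0}Z_C^{\,-a_C}.
\]
\end{enumerate}
\end{theorem}

For nontrivial actions on $Y$, these theorems reduce the problem to algebra in the same sense as \cite{cwy1} does. We do not compute $\tilde K_0(\mc H_{\mc F})$ in general, and we do not discuss the simple homotopy and ANR variants considered there.

Apart from \cite{cwy1,cwy2}, the closest work is that of Assadi \cite{assadi} and Oliver and Petrie \cite{op}, which covers simply connected targets, and its extension to finite fundamental groups by Morimoto and Iizuka \cite{mi}. The Oliver--Petrie method imposes Euler characteristic conditions first and then meets a projective obstruction with an indeterminacy. Our geometric construction is their induction over orbit types, combined with Wall's argument \cite{wall}, and we keep track of components as in \cite{luck}. The new point is that a single class in the Hecke category controls every stage, for every $\pi$. Semi-free actions on non-simply connected manifolds were studied by Assadi and Vogel \cite{av}.

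The algebra also has predecessors. The relation between actions on contractible complexes and integral permutation representations is due to Oliver \cite{oliver2}. The contractibility that we prove for the chain complex of a pseudo-equivalence is a relative form of the splitting theorem of Kropholler and Wall \cite{kw}; see also \cite{hy}. For finite groups in characteristic $p$, the detection of complexes of permutation modules by Brauer quotients is familiar from \cite{bouc,bg}.

\section{Smith Condition}\label{smith}

In this section we show that the Smith condition is a finiteness condition in the Hecke category. All maps are made cellular by equivariant homotopy, which does not affect the extension problem. For a $G$-complex $A$ over $Y$, the pullback of $\tilde Y$ is a $\Gamma$-complex $\tilde A$. Its isotropy groups inject into $G$. We write $\bar H$ for the image in $G$ of $H\subset\Gamma$.

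A {\em type} is a pair $\alpha=(H,c)$, with $H$ a subgroup of $\Gamma$ and $c$ a component of $\tilde Y^H$. Put $(K,c')\le(H,c)$ if $K\subset H$ and $c'\supset c$. The least type is $o=(1,\tilde Y)$. The group $\Gamma$ acts on types, with finitely many orbits because each $c$ contains a vertex. Let $W_\alpha$ be the stabilizer of $\alpha$ modulo $H$. We call $\alpha$ a {\em $p$-type} if $H$ is a nontrivial $p$-group.

For $f\colon A\to Y$, put $\tilde A_\alpha=\tilde A^H\cap\tilde f^{-1}(c)$. Given $P\subset G$, a point of $\tilde Y$ above $Y^P$ is fixed by a unique $H$ with $\bar H=P$. Hence the preimages of $Y^P$ and $A^P$ are the disjoint unions of the $c$ and of the $\tilde A_\alpha$, over the types with $\bar H=P$. So the Smith condition says that
\begin{equation}\label{local}
H_*(\tilde A_\alpha\to c;\F_p)=0\quad\text{for all $p$ and all $p$-types $\alpha=(H,c)$ with }\bar H\notin\mc F.
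\end{equation}
Here and below, the chains and homology of a map are those of its algebraic mapping cone.

Consider $\Gamma$-sets $S$ with finitely many orbits, equipped with a $\Gamma$-map $y\colon S\to\tilde Y$. The type of $s\in S$ consists of $\Gamma_s$ and the component of $\tilde Y^{\Gamma_s}$ containing $y(s)$. A $\Gamma$-map $a\colon U\to S$ of such sets is {\em admissible} if $\type(u)\le\type(a(u))$ for all $u$. Its fibers are finite, so it gives
\[
a_*\colon\Z U\to\Z S,\quad u\mapsto a(u),\qquad
a^*\colon\Z S\to\Z U,\quad s\mapsto\sum_{a(u)=s}u.
\]
The morphisms $\Z S\to\Z T$ of the Hecke category $\mc H$ are the integral combinations of the homomorphisms $b_*a^*$, for admissible $S\xleftarrow{a}U\xrightarrow{b}T$. They are closed under composition. Indeed, the composite of the morphisms defined by $U$ and $U'$ is defined by $U\times_TU'$, with $y(u,u')=y(u)$. Both projections are admissible, since $y(u)$ and $y(u')$ are joined to $y(b(u))$ in the fixed set of $\Gamma_u\cap\Gamma_{u'}$. Disjoint union makes $\mc H$ additive.

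An orbit of type $\alpha=(H,c)$ gives an object $Z_\alpha=\Z[\Gamma/H]$, determined up to isomorphism by the orbit of $\alpha$. Any $\Z\Gamma$-homomorphism $\Z S\to\Z T$ is a combination of the $b_*a^*$ given by orbits $U\subset S\times T$. So all homomorphisms are allowed if the nonempty $\tilde Y^H$ are connected, or if $S$ and $T$ are free.

A {\em family of types} is a nonempty $\Gamma$-invariant set $\mc S$ of types that is closed downward. We identify $\mc F$ with $\{(H,c)\colon\bar H\in\mc F\}$. Let $\mc H_{\mc S}$ be the full subcategory of sums of $Z_\alpha$, $\alpha\in\mc S$. Let $\mc P$ be the idempotent completion of $\mc H$, and let $\mc P_{\mc S}\subset\mc P$ consist of all retracts of objects of $\mc H_{\mc S}$. In particular, $\mc P_{\{o\}}$ is equivalent to the category of finitely generated projective $\Z\Gamma$-modules.

A bounded complex $D$ in $\mc P$ is {\em $\mc S$-finite} if it is chain homotopy equivalent in $\mc P$ to a bounded complex in $\mc P_{\mc S}$. The Euler characteristic of the latter is a well defined class $[D]_{\mc S}\in K_0(\mc P_{\mc S})$. If two complexes in a degreewise split short exact sequence are $\mc S$-finite, then so is the third, and the classes add.

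Orient the cells of $\tilde A$ and $\tilde Y$ invariantly, and let $y$ send a cell to the image of its center in $\tilde Y$. The cellular boundary of a cell of type $\alpha$, and its image under $\tilde f_*$, are combinations of cells of types $\ge\alpha$. Therefore the mapping cone $C_*(\tilde f)$ is a complex in $\mc H$. The same remark applies to cellular homotopies, so its chain homotopy type depends only on the $G$-homotopy class of $f$. An extension $g\colon X\to Y$ of $f$ gives a degreewise split sequence
\begin{equation}\label{ses}
0\to C_*(\tilde f)\to C_*(\tilde g)\to C_{*-1}(\tilde X,\tilde A)\to0.
\end{equation}

For a $p$-type $\alpha=(H,c)$, put $S_\alpha=\{s\in S\colon\type(s)\ge\alpha\}$ and $\Br_\alpha(\Z S)=\F_p[S_\alpha]$. For a morphism $\phi\colon\Z S\to\Z T$ with matrix $(\phi_{ts})$, let $\Br_\alpha\phi$ be the submatrix on $T_\alpha\times S_\alpha$, reduced mod $p$.

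\begin{lemma}\label{brauer}
$\Br_\alpha$ is an additive functor from $\mc H$, and hence from $\mc P$, to $\F_pW_\alpha$-modules. Moreover, $\Br_\alpha C_*(\tilde f)=C_*(\tilde A_\alpha\to c;\F_p)$.
\end{lemma}

\begin{proof}
Let $s\in S_\alpha$ and $t\in T^H$. For $\phi=b_*a^*$, the entry $\phi_{ts}$ counts the $u\in U$ over $(s,t)$, and mod $p$ only the $H$-fixed $u$ count. If there is such a $u$, admissibility puts $y(s),y(u),y(t)$ in one component of $\tilde Y^H$. Thus, for every morphism, $\phi_{ts}\equiv0$ mod $p$ when $t\in T^H-T_\alpha$.

Now consider an entry $\sum_t\psi_{rt}\phi_{ts}$ of a composite, with $r$ and $s$ of types $\ge\alpha$. The terms are constant on $H$-orbits in $T$. So mod $p$ we may sum over $T^H$, and then over $T_\alpha$. This proves functoriality. The last assertion holds because the cells of types $\ge\alpha$ are the cells of the subcomplexes $\tilde A_\alpha$ and $c$.
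\end{proof}

Call families $\mc S\subset\mc T$ {\em adjacent at $\alpha$} if $\mc T-\mc S$ is the orbit of $\alpha$. Any inclusion of families is a finite chain of adjacent ones, obtained by removing orbits in decreasing order of $|H|$.

\begin{lemma}\label{adjacent}
Let $\mc S\subset\mc T$ be adjacent at $\alpha=(H,c)$.
\begin{enumerate}
\item If $|H|$ is not a prime power, then $\mc P_{\mc S}=\mc P_{\mc T}$.
\item If $\alpha$ is a $p$-type, then $\Br_\alpha$ is a full functor from $\mc P_{\mc T}$ to finitely generated projective $\F_pW_\alpha$-modules. It takes $Z_\alpha$ to $\F_pW_\alpha$, and it kills exactly the morphisms that factor through $\mc P_{\mc S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a proper subgroup $K$ of $H$, the projection $a\colon\Gamma/K\to\Gamma/H$ has $a_*a^*=[H:K]$. So this multiple of the identity of $Z_\alpha$ factors through $\mc H_{\mc S}$. In the first case the Sylow subgroups are proper, and their indices have greatest common divisor $1$. Hence $Z_\alpha\in\mc P_{\mc S}$.

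In the second case, the definition gives $\Br_\alpha=0$ on $\mc H_{\mc S}$ and $\Br_\alpha Z_\alpha=\F_pW_\alpha$. By passing to sums and retracts, it is enough to examine the endomorphisms of $Z_\alpha$. These are spanned by the $b_*a^*$ with $U$ a single orbit. Either the type of $U$ is in $\mc S$, or $a,b$ are bijections preserving types, and then $b_*a^*$ is right multiplication by an element of $W_\alpha$. So every endomorphism is $w+\psi$, where $w\in\Z W_\alpha$ and $\psi$ factors through $\mc H_{\mc S}$, and every $w$ occurs. Its image under $\Br_\alpha$ is $w$ mod $p$. Finally, multiples of $p$ factor through $\mc H_{\mc S}$, because $H$ has a subgroup of index $p$.
\end{proof}

In the second case, Lemma \ref{algebra} of the appendix applies to $\mc P_{\mc S}\subset\mc P_{\mc T}$. In particular, it gives an exact sequence
\begin{equation}\label{exact}
K_1(\F_pW_\alpha)\xrightarrow{\ \partial_\alpha\ }K_0(\mc P_{\mc S})\to K_0(\mc P_{\mc T}).
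\end{equation}
If a $k\times k$ matrix $w$ over $\Z W_\alpha$ has invertible reduction $\bar w$ mod $p$, then $\partial_\alpha[\bar w]=[\cone(w\colon Z_\alpha^k\to Z_\alpha^k)]_{\mc S}$.

\begin{proposition}\label{criterion}
A bounded complex $D$ in $\mc P$ is $\mc S$-finite if and only if $\Br_\alpha D$ is acyclic for all primes $p$ and all $p$-types $\alpha\notin\mc S$.
\end{proposition}

\begin{proof}
The condition is necessary because these functors vanish on $\mc P_{\mc S}$. Conversely, descend from the family of all types to $\mc S$ through adjacent families. At each step, replace $D$ by an equivalent complex in the smaller category. This is possible by Lemma \ref{adjacent}(1), or by Lemmas \ref{adjacent}(2) and \ref{algebra}(1).
\end{proof}

By \eqref{local} and Lemma \ref{brauer}, the Smith condition holds if and only if $C_*(\tilde f)$ is $\mc F$-finite. The obstruction in Theorem \ref{main} is, by definition, the image of $[C_*(\tilde f)]_{\mc F}$ in
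\[
\tilde K_0(\mc H_{\mc F})=K_0(\mc P_{\mc F})/\langle[Z_\alpha]\colon\alpha\in\mc F\rangle.
\]

\section{Proof of Main Theorems}

A map $S^{j-1}\to\tilde A_\alpha$, together with a null-homotopy in $c$, allows us to attach $\Gamma/H\times D^j$ to $\tilde A$ and extend $\tilde f$. Dividing by $\pi$ attaches $G/\bar H\times D^j$ to $A$. We call this a {\em cell of type $\alpha$}. It adds one free $W_\alpha$-orbit of cells to $\tilde A_\alpha$. During a construction we keep the name $A$ for the growing complex.

\begin{lemma}\label{kill}
Let $\alpha=(H,c)$ be a $p$-type and $\Lambda=\F_p$, or let $\alpha=o$ and $\Lambda=\Z$. Put $R=\Lambda W_\alpha$. Assume that $C_*(\tilde A_\alpha\to c;\Lambda)$ is $R$-chain homotopy equivalent to a bounded complex of finitely generated projectives with Euler characteristic $0\in K_0(R)$. Then finitely many cells of type $\alpha$, equally many of even and odd dimension, make $\tilde A_\alpha\to c$ a $2$-connected $\Lambda$-homology equivalence.
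\end{lemma}

\begin{proof}
Choose $m\ge2$ not less than the top degree of the projective complex. We first make $\tilde A_\alpha\to c$ $m$-connected, using cells of dimension $\le m$.

The space $c$ covers a component $C$ of $Y^{\bar H}$, and our map is the pullback of a map $h\colon A^{\bar H}\cap f^{-1}(C)\to C$ of finite complexes. A cell attached to the source of $h$ over $C$ lifts to $c$, and so defines a cell of type $\alpha$. This adds the given cell and finitely many translates to the source of $h$. Use a $0$-cell to make the source nonempty, then $1$-cells to make it connected and $\pi_1$-surjective. The kernel on $\pi_1$ is finitely normally generated, since both groups are finitely presented, and we kill it with $2$-cells. Then kill $\pi_j(h)$ with $j$-cells for $j=2,\dots,m$. By the Hurewicz theorem, $\pi_j(h)$ is at that point the lowest homology of a finite free $\Z\pi_1C$-complex, so finitely many cells suffice. At no stage do the translates destroy the property just obtained.

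By \eqref{ses}, $C_*(\tilde A_\alpha\to c;\Lambda)$ is now equivalent to a bounded complex of finitely generated projectives in degrees $\le m+1$, whose Euler characteristic is a multiple of $[R]$. It has no homology in degrees $\le m$. Splitting it from the bottom shows that its homology $M$ in degree $m+1$ is finitely generated projective and stably free. An $m$-cell attached and mapped by constant maps preserves $m$-connectivity and adds a summand $R$ to $M$. So we may assume that $M$ is free.

The maps
\[
\pi_{m+1}(\tilde A_\alpha\to c)\to H_{m+1}(\tilde A_\alpha\to c;\Z)\to M
\]
are onto, by the relative Hurewicz and universal coefficient theorems. Attach $(m+1)$-cells along lifts of a basis of $M$. The map stays $2$-connected and becomes a $\Lambda$-homology equivalence. If $r$ is the alternating count of all cells used, comparison of Euler characteristics gives $r[R]=0$. The augmentation $R\to\Lambda$ shows that $r=0$.
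\end{proof}

The next lemma is the main step. It lets us pass to a smaller family while prescribing the class there.

\begin{lemma}\label{descent}
Let $\mc S\subset\mc T$ be families of types, and let $x\in K_0(\mc P_{\mc S})$. Assume that $C_*(\tilde f)$ is $\mc T$-finite and that $[C_*(\tilde f)]_{\mc T}$ is the image of $x$. Then finitely many cells with types in $\mc T-\mc S$ give an extension $g$ such that $C_*(\tilde g)$ is $\mc S$-finite and $[C_*(\tilde g)]_{\mc S}=x$.
\end{lemma}

\begin{proof}
By induction, using the images of $x$ for the intermediate families, we may assume that the families are adjacent at $\alpha$. By Lemma \ref{adjacent}(1), we may assume that $\alpha$ is a $p$-type.

Since $\Br_\alpha$ vanishes on $\mc P_{\mc S}$, it sends $[C_*(\tilde f)]_{\mc T}$ to $0\in K_0(\F_pW_\alpha)$. Lemma \ref{kill} therefore gives an extension $f'$ with $\Br_\alpha C_*(\tilde f')$ acyclic. By \eqref{ses} and the count of cells, $C_*(\tilde f')$ is $\mc T$-finite with the same class as before. By Proposition \ref{criterion} it is $\mc S$-finite. Hence \eqref{exact} gives
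\[
x-[C_*(\tilde f')]_{\mc S}=\partial_\alpha[\bar w]
\]
for some $k\times k$ matrix $w$ over $\Z W_\alpha$ that is invertible mod $p$.

Attach $k$ three-dimensional cells of type $\alpha$ by constant maps, and map them by constant maps. This wedges $k$ free $W_\alpha$-orbits of $3$-spheres onto the connected space $\tilde A_\alpha$. After joining the spheres to a base point by paths, any integral combination of them is represented by a map from $S^3$ that is null-homotopic in $c$. So we can attach $k$ four-dimensional cells of type $\alpha$ with boundary matrix $w$. For the resulting extension $g$ of $f'$, the last term of \eqref{ses} is $w\colon Z_\alpha^k\to Z_\alpha^k$, up to sign, in degrees $5$ and $4$. It is $\mc S$-finite with class $\partial_\alpha[\bar w]$. Thus $[C_*(\tilde g)]_{\mc S}=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g\colon X\to Y$ be a pseudo-equivalence of finite $G$-complexes. Smith's theorem says that a $p$-group acting on a finite dimensional $\F_p$-acyclic complex has $\F_p$-acyclic fixed set \cite[VII.10]{brown}. Applied to the mapping cone of $\tilde g$, it shows that $\Br_\alpha C_*(\tilde g)$ is acyclic for every $p$-type $\alpha$. By Proposition \ref{criterion}, $C_*(\tilde g)$ is equivalent in $\mc P$ to a bounded complex of projective $\Z\Gamma$-modules. This complex is acyclic, hence contractible. Therefore
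\begin{equation}\label{contract}
C_*(\tilde g)\text{ is contractible in }\mc H.
\end{equation}
If $X$ is obtained from $A$ by cells with isotropy in $\mc F$, then \eqref{ses} shows that $C_*(\tilde f)$ is equivalent to the complex $C_*(\tilde X,\tilde A)$ in $\mc H_{\mc F}$. Both conditions follow.

Conversely, assume the two conditions. Then $[C_*(\tilde f)]_{\mc F}$ is an integral combination of the $[Z_\alpha]$, $\alpha\in\mc F$. A disjoint point of type $\alpha$ changes this class by $-[Z_\alpha]$. A disjoint $S^1\vee S^1$ of type $\alpha$, mapped to a point, changes it by $[Z_\alpha]$. So we may assume that $[C_*(\tilde f)]_{\mc F}=0$. Apply Lemma \ref{descent} with $\mc S=\{o\}$, $\mc T=\mc F$ and $x=0$, and then Lemma \ref{kill} with $\alpha=o$. We obtain $g\colon X\to Y$ such that $\tilde g$ is a homology equivalence of simply connected complexes. Then $g$ is a homotopy equivalence.

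Since $C_*(\tilde f)$ is a complex in $\mc H$, every obstruction dies in $\tilde K_0(\mc H)$. Conversely, suppose that $x\in K_0(\mc P_{\mc F})$ dies there. Starting from the identity of $Y$ and adding disjoint pieces as above, we get a map whose class in $K_0(\mc P)$ is the image of $x$. Lemma \ref{descent}, with $\mc S=\mc F$ and $\mc T$ the family of all types, turns it into a map that satisfies the Smith condition and has class $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
We apply Theorem \ref{main} to $A=F$. For each $C$, choose a component $\hat C$ of its preimage in $\tilde Y$. Its points have a common isotropy group $G_C\cong G$, and its stabilizer in $\pi$ is $\pi_C$. The type $\alpha_C=(G_C,\hat C)$ has stabilizer $\pi_C\times G_C$. So $W_{\alpha_C}=\pi_C$ and $Z_{\alpha_C}=Z_C$. The $\alpha_C$ represent the orbits of types outside $\mc F$.

Let $D_C\subset C_*(\tilde f)$ be the subcomplex spanned by the cells above $F_C$ and $C$. Its terms are sums of copies of $Z_C$, and the quotient of $C_*(\tilde f)$ by $\bigoplus_CD_C$ is a complex in $\mc H_{\mc F}$. Whenever the $D_C$ are $\mc F$-finite, the obstruction is therefore $\sum_C[D_C]$.

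If $|G|$ is not a prime power, the Smith condition is empty, and $Z_C\in\mc P_{\mc F}$ by Lemma \ref{adjacent}. Hence $[D_C]=(\chi(C)-\chi(F_C))[Z_C]$. Two objects have the same class in $K_0(\mc P_{\mc F})$ exactly when they become isomorphic after adding an object of $\mc H_{\mc F}$. This proves the second part.

Now let $G$ be a $p$-group. By \eqref{local}, the Smith condition says that each $F_C\to C$ is an $\F_p\pi_C$-homology equivalence. Let $\partial_C\colon K_1(\F_p\pi_C)\to\tilde K_0(\mc H_{\mc F})$ be induced by \eqref{exact}, with $\mc S=\mc F$ and $\alpha=\alpha_C$. By Lemma \ref{algebra}(3), we have $[D_C]=\partial_C\tau(F_C\to C)$. It remains to show that $\partial_C$ factors through $J_G(\pi_C)$.

Write $\rho=\pi_C$ and identify $G_C$ with $G$. Let $\mc M$ be the category of finite sums of modules $\Z[\rho\times G/K]$, $K\subset G$, and all $\Z[\rho\times G]$-homomorphisms. Map the sets $\rho\times G/K$ equivariantly to $\hat C$. Since $\hat C$ is connected and fixed by $G$, all equivariant maps between these sets induce admissible maps. So induction to $\Gamma$ is an additive functor $\mc M\to\mc H$. It sends $\Z\rho$ to $Z_C$, and the modules with $K\ne G$ into $\mc H_{\mc F}$.

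{\em The map $\partial_C$ kills the image of $K_1(\Z[\zeta][\rho])$.} Choose a surjection $G\to\Z_p$. Put $L=\Z[\rho\times\Z_p]$, and let $\Sigma\in L$ be the sum of the elements of $\Z_p$. Then $L/\Sigma L=\Z[\zeta][\rho]$ and $\Sigma L\cong\Z\rho$. Lift $v\in GL_k(\Z[\zeta][\rho])$ to a matrix $\hat v$ over $L$. The restriction of $\hat v$ to $\Sigma L^k$ is a matrix $w$ over $\Z\rho$, and $w$ and $v$ have the same image over $\F_p\rho$. The inclusion $\cone(w)\to\cone(\hat v)$ has acyclic cokernel $\cone(v)$. So its mapping cone is an exact sequence of $L$-modules
\[
0\to(\Z\rho)^k\to(\Z\rho)^k\oplus L^k\to L^k\to0.
\]
The sequence splits because $L^k$ is free. Hence $\cone(w)\simeq\cone(\hat v)$ in $\mc M$. The second complex induces to a complex in $\mc H_{\mc F}$, so $\partial_C[\bar w]=0$.

{\em If $G$ is not cyclic, then $p\,\partial_C=0$.} Such a $p$-group maps onto $E=\Z_p\times\Z_p$. Let $K_0,\dots,K_p$ be the subgroups of order $p$ in $E$, and let $e_K\in\Z[\frac1p]E$ be the average of the elements of a subgroup $K$. The elements $e_E$ and $e_{K_i}-e_E$ are orthogonal idempotents with sum $1$. It follows that
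\[
V=\Z E\oplus\Z^p\qquad\text{and}\qquad V'=\bigoplus_{i=0}^p\Z[E/K_i]
\]
become isomorphic after inverting $p$. Clearing denominators gives $G$-maps $V\to V'$ and $V'\to V$ with both composites equal to $p^r$ for some $r$.

Let $w$ be a matrix over $\Z\rho$ that is invertible mod $p$, and put $D=\cone(w)$. Multiplication by $p$ is a homology isomorphism of the finite free complex $D$, hence a chain homotopy equivalence. So the two maps above give $D\otimes V\simeq D\otimes V'$ in $\mc M$. After induction, $D\otimes\Z E$ and $D\otimes V'$ are complexes in $\mc H_{\mc F}$. What remains is $p$ copies of $D$, and therefore $p\,\partial_C[\bar w]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trivial}]
Sufficiency, and the necessity of the first condition, are the case $C=Y$ of Theorem \ref{fixed}. For the second condition, let $g\colon X\to Y$ be a pseudo-equivalence extending $f$, with $X^G=F$. Put $D=C_*(\tilde g)$. Here $\Gamma=\pi\times G$, and the terms of $D$ are sums of modules $\Z[\pi\times G/H]$, $H\subset G$.

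The cells fixed by $H$ span a subcomplex of $D/pD$, which is acyclic by Smith's theorem. Let $Q_H$ be its quotient by the cells with isotropy larger than $H$. The subcomplex is filtered by the $Q_K$, $K\supset H$, so downward induction shows that every $Q_H$ is acyclic. As a bounded complex of free $\F_p[\pi\times N_GH/H]$-modules, $Q_H$ is contractible. Its complex $\bar Q_H$ of $N_GH/H$-coinvariants is thus a contractible based $\F_p\pi$-complex. Let $t_H\in J_p(\pi)$ be the torsion of $\bar Q_H$. It depends only on the conjugacy class $(H)$, and $t_G=\tau(f)$.

A homomorphism $\lambda\colon G\to\langle\zeta\rangle$, possibly trivial, makes $\Z[\zeta]$ a $\Z G$-module. Put
\[
D_\lambda=(\Z[\zeta]\otimes_{\Z G}D)/(\Z\text{-torsion}).
\]
This additive functor takes $\Z[\pi\times G/H]$ to $\Z[\zeta][\pi]$ if $H\subset\ker\lambda$, and to $0$ otherwise. So $D_\lambda$ is a based free $\Z[\zeta][\pi]$-complex, and it is contractible by \eqref{contract}. Consequently $D_\lambda/(1-\zeta)D_\lambda$ has torsion $0$ in $J_p(\pi)$.

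On the other hand, $D_\lambda/(1-\zeta)D_\lambda$ is the quotient of $\F_p\otimes_{\Z G}D$ by the orbits of cells whose isotropy is not contained in $\ker\lambda$. Filtering by orbit type gives the based subquotients $\bar Q_H$, one for each class $(H)$ in $\ker\lambda$. By additivity of torsion,
\begin{equation}\label{relation}
\sum_{(H)\colon H\subset\ker\lambda}t_H=0\quad\text{in }J_p(\pi).
\end{equation}

If $G$ is cyclic, the kernel of a nontrivial $\lambda$ contains all proper subgroups. Subtracting its relation from that of the trivial $\lambda$ gives $t_G=0$. For any $G$, add the relations \eqref{relation} over all $\lambda$. The coefficient of $t_H$ is the order of the $p$-group of those $\lambda$ that are trivial on $H$. This is $1$ for $H=G$. For $H\ne G$ it is divisible by $p$, since $H$ lies in a normal subgroup of index $p$. Hence $t_G\in pJ_p(\pi)$. In both cases $\tau(f)=0$ in $J_G(\pi)$.

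Finally, let $w$ be a $k\times k$ matrix over $\Z\pi$ that is invertible mod $p$. Wedge $k$ copies of $S^3$ onto $Y$, and attach $k$ four-cells along the $\Z\pi$-combinations of these spheres given by $w$. Call the result $F(w)$. The map to $Y$ that collapses the spheres extends over $F(w)$, is an $\F_p\pi$-homology equivalence, and has torsion $[\bar w]$. So every element of $J_G(\pi)$ occurs.
\end{proof}

\section{Calculations and Examples}

We first give two situations in which nothing beyond Smith theory is needed.

\begin{proposition}\label{vanish}
Let a nontrivial $p$-group $G$ act arbitrarily on $Y$. Assume one of the following.
\begin{enumerate}
\item $\pi$ is torsion free, and its subgroups satisfy the $K$-theoretic Farrell--Jones conjecture over $\F_p$.
\item $\pi$ is finite of order prime to $p$, and $G$ is not cyclic.
\end{enumerate}
Then $f\colon F\to Y^G$ is $G$-realizable if and only if it is an $\F_p\pi$-homology equivalence.
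\end{proposition}

The first hypothesis holds for torsion free hyperbolic groups by \cite{blr}.

\begin{proof}
By Theorem \ref{fixed}, it is enough to show that $J_G(\rho)=0$ for all $\rho\subset\pi$. For a torsion free group $\rho$ and the regular ring $\F_p$, the conjecture gives $K_1(\F_p\rho)=\F_p^*\oplus H_1(\rho)$. The elements of $\rho$ are units of $\Z[\zeta][\rho]$. For $0<a<p$, the element $a\in\F_p^*$ is the image of the cyclotomic unit $1+\zeta+\dots+\zeta^{a-1}$. So $J_p(\rho)=0$ in the first case. In the second case, $\F_p\rho$ is a product of matrix rings over finite fields of characteristic $p$. Then $K_1(\F_p\rho)$ has order prime to $p$, and $J_p(\rho)=pJ_p(\rho)$.
\end{proof}

Next we separate cyclic from non-cyclic groups. Let $q\ne p$ be a prime, and let $Y$ have trivial action and $\pi=\langle t\rangle\times\langle s\rangle\cong\Z\times\Z_q$. Choose an integer $b$ with $bq\equiv1$ mod $p$, and put
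\[
w_k=1+b(1+s+\dots+s^{q-1})(t^k-1)\in\Z\pi.
\]
The element $b(1+s+\dots+s^{q-1})$ is idempotent mod $p$. Therefore $\bar w_k=\bar w_1^{\,k}$ is a unit of $\F_p\pi$. Let $f_k\colon F_k=F(w_k)\to Y$ be the map constructed at the end of the last section.

\begin{proposition}\label{circle}
The map $f_k$ is $G$-realizable
\begin{enumerate}
\item exactly for $k=0$, if $G$ is a nontrivial cyclic $p$-group;
\item exactly for $k$ divisible by $p$, if $G$ is a non-cyclic $p$-group;
\item for every $k$, if $|G|$ is not a prime power.
\end{enumerate}
\end{proposition}

\begin{proof}
The third statement follows from Theorem \ref{fixed}, since $\chi(F_k)=\chi(Y)$. We have $\tau(f_k)=k[\bar w_1]$. By Theorem \ref{trivial}, the other two statements follow if there is a homomorphism $J_p(\pi)\to\Z$ taking $[\bar w_1]$ to $1$. We obtain one by comparing degrees of monomials, a device used in the appendix of \cite{cwy1}.

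Over an integral domain, an invertible Laurent polynomial in $t$ is a monomial with unit coefficient. Its degree is unchanged by a homomorphism of the coefficients to a nonzero ring. Let $\xi$ be a primitive $q$-th root of unity, and choose a homomorphism $\Z[\zeta,\xi]\to\bar\F_p$. It takes $\zeta$ to $1$, and $\xi$ to a root $\bar\xi$ of $1+s+\dots+s^{q-1}$. For a unit $u$ of $\F_p\pi$, define
\[
\delta(u)=\deg u|_{s=1}-\deg u|_{s=\bar\xi}.
\]
Then $\delta$ is a homomorphism, and $\delta(\bar w_1)=\deg t-\deg1=1$.

Suppose that $u$ lifts to a unit $v$ of $\Z[\zeta][\pi]$. The two degrees above are those of the monomials $v|_{s=1}$ and $v|_{s=\xi}$ over $\Z[\zeta,\xi]$. These monomials agree modulo $1-\xi$, which is not a unit. Hence $\delta(u)=0$. So $\delta\circ\det$ induces the required homomorphism on $J_p(\pi)$.
\end{proof}

\section{Appendix: Complexes Modulo a Subcategory}

Let $\mc A$ be an idempotent complete additive category, and let $\mc B$ be a full additive subcategory closed under retracts. Assume there is an object $Z$ such that every object of $\mc A$ is a retract of some $B\oplus Z^k$, $B\in\mc B$. Let $R=\F_pW$ for a group $W$. Let $\Phi$ be a full additive functor from $\mc A$ to finitely generated projective $R$-modules, with $\Phi Z=R$, that kills exactly the morphisms factoring through $\mc B$.

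A bounded complex $D$ in $\mc A$ is {\em $\mc B$-finite} if it is chain homotopy equivalent to a bounded complex in $\mc B$. It then has a class $[D]\in K_0(\mc B)$. The cone of a morphism is placed in degrees $1$ and $0$, and torsion is normalized so that the cone of an invertible matrix $w$ has torsion $[w]$. The following is an elementary form of the localization sequence in low degrees.

\begin{lemma}\label{algebra}
In this situation the following hold.
\begin{enumerate}
\item A bounded complex $D$ with $\Phi D$ acyclic is $\mc B$-finite.
\item There is an exact sequence $K_1(R)\xrightarrow{\partial}K_0(\mc B)\to K_0(\mc A)$, in which $\partial[\Phi\phi]=[\cone\phi]$ for every $\phi\colon Z^k\to Z^k$ with $\Phi\phi$ invertible.
\item If $D$ is bounded with terms $Z^{k_j}$, and $\Phi D$ is acyclic, then $[D]=\partial\tau(\Phi D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $D$ lies in degrees $0,\dots,n$. The complex $\Phi D$ is contractible, and we lift a contraction to morphisms $s$. The chain map $\theta=1-ds-sd$ is homotopic to the identity, and $\Phi\theta=0$. So $\theta_j=u_jv_j$, with $v_j\colon D_j\to B_j$, $u_j\colon B_j\to D_j$ and $B_j\in\mc B$.

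The maps $v_{j-1}du_j$ make $B_*$ a complex, since $d\theta d=0$. The maps $v_j\theta_j^{\,n-j}$ and $\theta_j^{\,j}u_j$ are chain maps $D\to B_*\to D$, with composite $\theta^{n+1}\simeq1$. Thus $D$ is a homotopy retract of $B_*$. The bounded homotopy category of an idempotent complete additive category is idempotent complete \cite[Theorem 2.8]{bs}. Hence $D$ is $\mc B$-finite.

(2) For any morphism $\phi$ with $\Phi\phi$ invertible, put $\langle\phi\rangle=[\cone\phi]\in K_0(\mc B)$. The exact triangle of the cones of a composition gives $\langle\psi\phi\rangle=\langle\psi\rangle+\langle\phi\rangle$.

Suppose that $\phi$ is an endomorphism with $\Phi\phi=1$. Then $\phi=1-uv$, with $uv$ a factorization through some $B\in\mc B$. Elementary row and column operations turn $\left(\begin{smallmatrix}1&u\\v&1\end{smallmatrix}\right)$ into both $(1-uv)\oplus1_B$ and $1\oplus(1_B-vu)$. So $\cone\phi\simeq\cone(1_B-vu)$, and
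\begin{equation}\label{one}
\langle\phi\rangle=[B]-[B]=0.
\end{equation}
By composing with a lift of $(\Phi\phi)^{-1}$, we see that in general $\langle\phi\rangle$ depends only on $\Phi\phi$. We obtain compatible homomorphisms $GL_k(R)\to K_0(\mc B)$, and hence $\partial$. Its values map to $[Z^k]-[Z^k]=0$ in $K_0(\mc A)$.

Conversely, suppose that $[B']-[B]$ dies in $K_0(\mc A)$. After adding the same object of $\mc B$ to $B$ and $B'$, we have $B'\oplus Z^k\cong B\oplus Z^k$ for some $k$. The composite
\[
\phi\colon Z^k\to B'\oplus Z^k\cong B\oplus Z^k\to Z^k
\]
of the inclusion, the isomorphism and the projection has $\langle\phi\rangle=[B']+0-[B]$.

(3) Since $\partial[-1]=0$, the ordering of bases does not matter. Both sides change sign under a shift, so assume that $D$ lies in degrees $0,\dots,n$, and induct on $n$. For $n\le1$, we have $k_0=k_1$, and the formula is the definition of $\partial$.

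For $n\ge2$, choose $s\colon D_0\to D_1$ with $\Phi(ds)=1$. Let $D'$ be the mapping cone of the chain map $(s,1)\colon\cone(ds)\to D$. By \eqref{one}, $\cone(ds)$ has class zero, and its image under $\Phi$ has torsion zero. So $D'$ has the same class and the same torsion as $D$. It contains the based subcomplex $1\colon D_0\to D_0$ in degrees $1$ and $0$. The quotient again has the same class and torsion, and lies in degrees $1,\dots,n$. The inductive hypothesis applies to it.
\end{proof}

\end{document}
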